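# Surface Control of the Size Exponent of Auger Processes in Semiconductor Nanocrystals

Claude

*Autonomous unpublished manuscript*

## Introduction

In this paper I determine how far the surface of a nanocrystal (NC) can change the size dependence of its Auger rate. The Auger carrier acquires a large wave number $k$, which only the surface can supply. Efros [1], reviewing the calculation of Ref. [2], described a rate that oscillates with the radius $a$ and has the average

$$\langle 1/\tau_A\rangle\propto a^{-\nu},\tag{1}$$

with $5<\nu<7$. He left open how general boundary conditions affect the rate, and whether surface modification can control it.

Much has been learned since. Zegrya and Samosvat analyzed the Auger mechanisms at an abrupt spherical barrier [3]. Cragg and Efros showed in one dimension that soft confinement lowers the rate, and that the rate nearly vanishes at "magic" sizes [4]. Graded shells do suppress Auger decay [5], but the calculated magic windows are only 1–4 Å wide [6]. Eight-band calculations find a rate that is sensitive to the surface and oscillates with the NC geometry [7]. General boundary conditions [8] have recently been fitted to lead-salt NC spectra [9]. To my knowledge, no earlier work determines which limiting exponents are possible, or gives a cancellation that survives averaging over sizes.

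I solve both problems for a spherical NC with two simple bands and the three-dimensional Coulomb interaction. The small parameter is $1/ka$, as in Ref. [1]. There are three results.

1. For every regular surface layer, as defined below, Eq. (1) holds asymptotically with a finite odd exponent $\nu\ge9$.
2. An explicit boundary condition, or a single half-wave shell, gives $\nu\ge11$. At uniform mass and dielectric constant, no monotone grading thinner than $\pi/k$ does so.
3. Every exponent $9,11,13,\dots$ occurs. For generic materials it can be prescribed, for electrons and holes simultaneously, by an arbitrarily weak modulation of the band edges beneath any regular surface.

In each case the surface is fixed while the radius varies, and the interband transition dipole tends to its full value.

## Auger Rate in a Nanocrystal with an Arbitrary Surface

Set $\hbar=1$, $z=r-a$ and $\epsilon=1/a$. Each carrier $c=e,h$ has the Hamiltonian $-\nabla\cdot b\nabla+V$, where $b=1/2m$. Quantities without a carrier index refer to the ejected carrier. The parameters $b$ and $V$, the dielectric constant $\kappa$, and the interband dipole take the values

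- $b_1,\,0,\,\kappa_1,\,d\neq0$ in the core, $z<-t$;
- $b_2,\,U,\,\kappa_2,\,d_2$ in the matrix, $z>0$, with $0<U<E_g$.

In the surface layer $-t\le z\le0$ they are arbitrary piecewise continuous functions of $z$, with $b$ and $\kappa$ bounded below by positive constants. At finitely many interfaces in this layer, the vector $(\Psi,b\,\partial_r\Psi)$ is multiplied by a real matrix $\mathsf T$ with $\det\mathsf T=1$. These are the general current-conserving, time-reversal-invariant boundary conditions [8]. The standard ones have $\mathsf T=1$. None of these data depends on $a$. Define

$$k^2=E_g/b_1,\qquad K^2=(E_g-U)/b_2,\qquad q^2=U/b_2 .$$

For $\Psi=u(r)Y_{lm}/r$, write $v=u'-u/r$ and $X_u=(u,bv)$. The radial equation is

$$X_u'=\mathsf A_l(E)X_u,\qquad
\mathsf A_l(E)=\begin{pmatrix}1/r&1/b\\ V-E+bl(l+1)/r^2&-1/r\end{pmatrix}.\tag{2}$$

Both Eq. (2) and the matrices $\mathsf T$ conserve the Wronskian $[X,Y]=X^{(1)}Y^{(2)}-X^{(2)}Y^{(1)}$.

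Setting $1/r=0$ gives the matrix $\mathsf A(E)$ of a flat surface. Let $\Phi=(\varphi,b\varphi')$ be its zero-energy solution that decays in the matrix. In the core $\varphi$ is linear. I call the surface *regular* if the slope is nonzero for both carriers, and normalize $\varphi=\ell-z$ there. Regularity fails only at the threshold for binding a surface state.

As in Ref. [1], the Coulomb interaction is treated by the golden rule. The three carriers of a trion occupy the size-quantized 1S levels, with normalized radial functions $u_e,u_h$. Any surface states are empty. Annihilation of a pair releases the energy $\Omega=E_g+E_e+E_h$. To first order in interband mixing it also creates a polarization $\Pi/4\pi$ along the polar axis, where $\Pi=d(z)u_eu_h/r^2$. Spin factors are absorbed in $d$. The resulting potential $w(r)\cos\theta$ obeys Poisson's equation,

$$\kappa w'=D+\Pi,\qquad D'=\frac2r\Big(\frac{\kappa w}{r}-D-\Pi\Big),\tag{3}$$

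with $w$ and $D$ continuous.

The third carrier passes from its level $E$ into a P wave $f$ of energy $E+\Omega$. Let $f$ have amplitude $\mathcal A$ and wave number $\tilde K$ at infinity. A tilde marks the value at finite radius. The angular integral is $1/\sqrt3$, and energy normalization requires $\mathcal A^2=1/\pi b_2\tilde K$. Thus

$$\frac1{\tau_A}=\frac{2e^2}{3b_2\tilde K\mathcal A^2}\Big(\int_0^\infty fS\,dr\Big)^2,\qquad S=wu.\tag{4}$$

This oscillatory integral reduces exactly to a surface term. Let $\mathcal H$ be the $l=1$ radial Hamiltonian minus $E$, and let $\chi$ solve $(\mathcal H-\Omega)\chi=S$. Then $[X_f,X_\chi]'=-fS$. Take a solution $\chi_{\rm in}$ regular at the origin, and the solution $\chi_{\rm out}$ that decays at infinity. For each, put $Z=\Omega X_\chi+wX_u$. It follows that

$$\int_0^\infty fS\,dr=\frac{[X_f,\Delta]}{\Omega},\qquad \Delta=Z_{\rm out}-Z_{\rm in},\tag{5}$$

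with all vectors taken at $z=0^+$. Since $w$ is continuous, $Z$ obeys the same interface conditions as $X_u$. By Eq. (2),

$$Z'=\mathsf A_1(E+\Omega)Z+w'X_u-(0,\,2bwu/r^2).\tag{6}$$

I will choose $\chi_{\rm in}$ so that $\Delta$ does not oscillate with $a$. A magic size is then a radius at which the rotating vector $X_f$ is parallel to $\Delta$. Suppression in an ensemble requires $\Delta$ itself to be small.

## Expansion of the Auger Amplitude in the Inverse Radius

For a regular surface I now show that

$$\Delta\sim\epsilon^{9/2}\sum_{n\ge0}\Delta_n\epsilon^n .\tag{7}$$

In this section "analytic" means analytic in $\epsilon$ near zero.

**Initial states.** Put $E=b_1p^2\epsilon^2$ and continue the decaying solution inward. Across the layer Eq. (2) is analytic, because $1/r=\epsilon/(1+\epsilon z)$. Matching to $\sin(pr/a)$ at $z=-t$ gives

$$p(1-\epsilon t)=\pi+\arctan(\epsilon p\,u/u').$$

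By regularity and the implicit function theorem, this has an analytic solution $p=\pi+O(\epsilon)$, which defines the 1S level. After normalization, $\epsilon^{-3/2}X_u$ is analytic in the layer and tends to $\sqrt2\,\pi\Phi$.

**Potential.** In the core Eq. (3) gives

$$\kappa_1w=\frac{Q(r)}{r^2}+Br,\qquad Q(r)=d\int_0^r u_eu_h\,dr',\tag{8}$$

and $Q(a-t)\to d$. In the matrix,

$$w=r^{-2}\big(C_1+C_2e^{-(\tilde q_e+\tilde q_h)z}\big),\qquad C_2=O(\epsilon^3),\tag{9}$$

and $D=-2\kappa_2w/r$. Within the layer $\Pi=O(\epsilon^5)$, and the vector $(w/r,D)$ changes by a relative amount $O(\epsilon)$. Matching therefore determines $\epsilon^{-3}B$ and $C_1$ analytically, with

$$\epsilon^{-3}B\to\beta d,\qquad \beta=\frac{2(\kappa_1-\kappa_2)}{\kappa_1+2\kappa_2},\qquad C_1\to\frac{3d}{\kappa_1+2\kappa_2}.$$

Near the surface, the source in Eq. (6) is consequently

$$\epsilon^{9/2}\,[\,C_0\Phi/\kappa+O(\epsilon)\,],\qquad C_0=\sqrt2\,\pi(\beta-2)d\ne0.\tag{10}$$

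**Inner solution.** In the core $S=\epsilon^{5/2}\sigma(\rho)$, with $\rho=r/a$. By Eq. (8), $\sigma=\sum_{j\ge0}\sigma_j\rho^{2j+2}$ is entire, of exponential type at most $|p|+|p_e|+|p_h|$. Fix $\Lambda$ above this type and use the norm

$$\|\sigma\|=\sup_j|\sigma_j|(2j+2)!\,\Lambda^{-2j}.$$

The operator $\mathcal L=-\partial_\rho^2+2/\rho^2$ sends $\rho^{2j+2}$ to $-2j(2j+3)\rho^{2j}$, so $\|\mathcal L\|\le\Lambda^2$. Since $\mathcal H=b_1\epsilon^2(\mathcal L-p^2)$ in the core, the series

$$\chi_{\rm in}=-\sum_{n\ge0}\frac{\mathcal H^nS}{\Omega^{n+1}}
\equiv-\frac S\Omega-\frac{\mathcal HS}{\Omega^2}+\zeta\tag{11}$$

converges for small complex $\epsilon$. The remainder satisfies $\zeta,\zeta'=O(\epsilon^{13/2})$.

Wherever $b$, $\kappa$ and the dipole are constant, differentiation and Eq. (3) give

$$\mathcal HS=-b\,(2w'v+\Pi'u/\kappa),\qquad
Z_{\rm in}=-\frac{X_{\mathcal HS}}{\Omega}-(0,bw'u)+\Omega X_\zeta.\tag{12}$$

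At the edge of the core this is $Z_{\rm in}=bw'(2v/\Omega,-u)+O(\epsilon^{11/2})$. Equivalently,

$$\epsilon^{-9/2}Z_{\rm in}\to C_0\mathsf N\Phi,\qquad
\mathsf N=\frac1{\kappa E_g}\begin{pmatrix}0&2\\ b(2V-E_g)&0\end{pmatrix}.\tag{13}$$

Continuing by Eq. (6) shows that $\epsilon^{-9/2}Z_{\rm in}(0^+)$ is analytic.

**Outer solution.** The homogeneous solutions in the matrix are $f_\pm=e^{\pm i\tilde Kz}(1\pm i/\tilde Kr)$. Variation of constants in Eq. (6) expresses $\epsilon^{-9/2}Z_{\rm out}(0^+)$ as a finite combination, with analytic coefficients, of integrals

$$\int_0^\infty e^{-\lambda z}(1+\epsilon z)^{-j}dz.\tag{14}$$

Here $\lambda$ is analytic and has positive real part. Replacing $(1+\epsilon z)^{-j}$ by its Taylor polynomial of degree $n$ makes an error $O(\epsilon^{n+1})$ for $\epsilon>0$. This proves Eq. (7).

**Leading coefficient.** Multiplication verifies that $\mathsf N\mathsf A(0)-\mathsf A(E_g)\mathsf N=1/\kappa$. So $C_0\mathsf N\Phi$ solves the flat limit of Eq. (6) in every homogeneous region, and it is the decaying solution in the matrix. For homogeneous shells with interfaces at $z_j$, adding the mismatches gives

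$$\Delta_0=C_0\sum_j\mathsf R_j\,(\mathsf N_j^+\mathsf T_j-\mathsf T_j\mathsf N_j^-)\,\Phi(z_j^-).\tag{15}$$

Here $\mathsf R_j$ is the flat transfer matrix at energy $E_g$ from $z_j^+$ to $0^+$.

## Size Dependence of the Auger Rate

Let $\mathsf R$ be the corresponding transfer matrix of the whole layer, and define

$$\mathsf M={\rm diag}(1,1/b_2K)\,\mathsf R\,{\rm diag}(1,b_1k),\qquad \Sigma=(\mathsf M\mathsf M^{T})^{1/2}.$$

**Result 1.** *For every regular surface, some $\Delta_n$ is nonzero. If $n$ is the first such index, the rate averaged over one period $\pi/k$ in the radius is*

$$\Big\langle\frac1{\tau_A}\Big\rangle=\frac{2e^2}{3b_2KE_g^2}\,\frac{\xi^T\Sigma\,\xi}{{\rm tr}\,\Sigma}\;\frac{1+O(1/a)}{a^{9+2n}},\qquad
\xi=(\Delta_n^{(2)},-b_2K\Delta_n^{(1)}).\tag{16}$$

*The coefficient is strictly positive.*

To derive Eq. (16), take $f=\tilde kr\,j_1(\tilde kr)$ in the core. Put $\vartheta=k(a-t)$ and $\mathbf n=(-\cos\vartheta,\sin\vartheta)$. Since $\tilde k=k+O(\epsilon^2)$, we have $\mathcal A=|\mathsf M\mathbf n|+O(\epsilon)$ and $[X_f,\Delta_n]=\xi\cdot\mathsf M\mathbf n+O(\epsilon)$. The oscillating factor in Eq. (4) is thus $(\xi\cdot\mathsf M\mathbf n)^2/|\mathsf M\mathbf n|^2$. If $\mathsf M$ has singular values $M_1,M_2$, then

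$$\Big\langle\frac{M_1^2\cos^2\vartheta}{M_1^2\cos^2\vartheta+M_2^2\sin^2\vartheta}\Big\rangle=\frac{M_1}{M_1+M_2},$$

and the cross term averages to zero. This gives Eq. (16).

It remains to exclude cancellation to all orders. The reason is that the core and layer contribute a convergent series, whereas the tail in the matrix contributes a divergent one.

Let $\mathbb F$ be the field of convergent Laurent series in $\epsilon$. Define

$$J(\lambda a)=\int_0^\infty\frac{e^{-\lambda z}dz}{a+z}\sim\sum_{j\ge0}\frac{(-1)^jj!}{(\lambda a)^{j+1}} .$$

Let $J_1,J_2$ be its formal series in $\epsilon$ for $\lambda_1=\tilde q-i\tilde K$ and $\lambda_2=\lambda_1+\tilde q_e+\tilde q_h$. Neither lies in $\mathbb F$, because $\epsilon\mapsto\epsilon/\lambda_j(\epsilon)$ is an invertible analytic substitution in a divergent series. With dots denoting $d/da$, they obey $\dot J_j=\mu_jJ_j$ modulo $\mathbb F$, where $\mu_j=d(\lambda_ja)/da$.

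Integration by parts gives

$$\int_a^\infty f_+\frac{e^{-\tilde qz}}{r^2}\,dr=-\lambda_1\frac{\tilde K-i\tilde q}{2\tilde K}\,J_1\quad\text{modulo }\mathbb F,$$

and similarly for the second term of Eq. (9). Suppose that every $\Delta_n$ vanishes. Take the Wronskian of $\Delta$ with $X_{f_+}$ and use the convergence of the inner solution. Since $C_1u(a^+)\ne0$, we obtain $J_1+\omega J_2\in\mathbb F$ for some $\omega\in\mathbb F$. Necessarily $\omega\ne0$.

Differentiating and eliminating $J_1$ gives $[\dot\omega+(\mu_2-\mu_1)\omega]J_2\in\mathbb F$, so the bracket vanishes. But $\dot\omega/\omega=O(1/a)$, while $\mu_2-\mu_1\to q_e+q_h>0$. This contradiction completes the proof.

As an illustration, take the abrupt barrier of the kind studied in Refs. [2,3], with $\mathsf T=1$ and uniform $b$ and $\kappa$. Then $\ell=1/q$, and Eqs. (15) and (16) give

$$\Big\langle\frac1{\tau_A}\Big\rangle\simeq\frac{64\pi^2}{3}\,\frac{e^2d^2b^2U}{\kappa^2E_g^4\,(k+K)}\,\frac1{a^9}.\tag{17}$$

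This is a surface photoeffect driven by the annihilating pair. The area supplies $a^2$, the squared field $a^{-6}$, and the carrier density at the surface $a^{-5}$. Jumps of mass and permittivity are known to contribute to the ordinary surface photoeffect [10], as they do in Eq. (15).

## Cancellation by One Interface or One Shell

Call a surface *dark* for a given carrier if $\Delta_0=0$. By Result 1 it then has $\nu\ge11$.

**Result 2a.** *For any core and matrix parameters and any length $\ell$, there is exactly one pair $\pm\mathsf T$ that makes an abrupt interface dark and has this $\ell$.*

Let $\Phi_1=(\ell,-b_1)$ and $\Phi_2=\varphi_0(1,-b_2q)$ be the values on the two sides. By Eq. (15), we need $\mathsf T\Phi_1=\Phi_2$ and $\mathsf T\mathsf N_1\Phi_1=\mathsf N_2\Phi_2$. From Eq. (13),

$$[\Phi_1,\mathsf N_1\Phi_1]=-\frac{b_1}{\kappa_1}\Big(\ell^2+\frac2{k^2}\Big),\qquad
[\Phi_2,\mathsf N_2\Phi_2]=-\frac{b_2}{\kappa_2}\varphi_0^2 .$$

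The first Wronskian is nonzero, so the two conditions determine $\mathsf T$. Its determinant is one exactly when the Wronskians agree. Writing matrices by their columns, the solution is

$$\mathsf T=(\Phi_2,\ \mathsf N_2\Phi_2)(\Phi_1,\ \mathsf N_1\Phi_1)^{-1},\qquad
\varphi_0^2=\frac{b_1\kappa_2}{b_2\kappa_1}\Big(\ell^2+\frac2{k^2}\Big).\tag{18}$$

The 1S energy is $b_1\pi^2/(a+\ell)^2+O(a^{-4})$. Two surfaces can therefore give the same leading level shift and different Auger exponents.

Next take standard boundary conditions and uniform $b$ and $\kappa$. Let $V$ rise monotonically from $0$ to $U$, as in a graded shell.

**Result 2b.** *If $t<\pi/k$, then $\nu=9$ for every such profile. A single shell of constant offset $V_0$ is dark if*

$$t=\pi\sqrt{\frac{b}{E_g-V_0}},\qquad
V_0\Big(\cosh q_0t+\frac q{q_0}\sinh q_0t\Big)=U-V_0,\qquad q_0^2=\frac{V_0}{b}.\tag{19}$$

*These equations have exactly one solution with $0<V_0<U$.*

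Subtract $C_0\mathsf N(z)\Phi$ from the flat limit of $\epsilon^{-9/2}Z_{\rm in}$. The difference starts at zero and has the source $-C_0(d\mathsf N)\Phi$. Hence, for every flat solution $f$ at energy $E_g$,

$$[X_f,\Delta_0]=\frac{2bC_0}{\kappa E_g}\int f\varphi\,dV.\tag{20}$$

Since $V\ge0$, the function $\varphi$ is positive and decreasing, so the surface is regular. By Sturm comparison, the zeros of $f$ are at least $\pi/k$ apart. If $t<\pi/k$, some $f$ is positive on all of $[-t,0]$, and Eq. (20) is nonzero.

For the shell in Eq. (19), every solution has $f(0)=-f(-t)$. The integral vanishes when $V_0\varphi(-t)=(U-V_0)\varphi(0)$, which is the second condition. Its left side increases from zero with $V_0$, and its right side decreases to zero. This proves existence and uniqueness.

As $U/E_g\to0$ the thickness tends to $\pi/k$, so that bound cannot be improved uniformly in $U$. The shell acts like an antireflection coating. For $m=0.12m_0$, $E_g=1.75$ eV and $U=1$ eV, Eq. (19) gives $V_0\approx0.18$ eV and $t\approx1.4$ nm.

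## Surfaces with an Arbitrarily Large Exponent

Osting and Weinstein found that numerical minimization of a one-dimensional golden-rule rate produces nearly periodic potentials [11]. I also use a periodic structure. Here, however, one fixed layer must cancel successive orders in $1/a$ for both carriers, including its own effect on the Coulomb potential.

Start from any regular surface. Add to the band edges $\delta V_c=\alpha_cg(z)$, where $\alpha_e,\alpha_h\ne0$ are given and

$$g(z)=L^{-2}\,{\rm Re}\sum_{c=e,h}\eta_c(y)e^{-ik_cz},\qquad y=-z/L.\tag{21}$$

The envelopes $\eta_c$ are smooth and supported in $1/2<y<1$. Define $\gamma=(\alpha_em_e+\alpha_hm_h)/(2\alpha m)$, using the core masses, and

$$G(x)=\sin\pi x\left[\beta-\frac{2(1-x)+\pi^{-1}\sin2\pi x}{(1-x)^3}+\frac{2(1+\gamma)\sin^2\pi x}{(1-x)^2}\right]=\sum_{n\ge1}G_nx^n.\tag{22}$$

Call the materials *generic* if $m_e\ne m_h$ and all $G_n$ are nonzero for both carriers.

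The second condition holds whenever $\kappa_1/\kappa_2$ and $\alpha_em_e/\alpha_hm_h$ are rational. Indeed, $G_n/\pi$ is then a polynomial in $\pi^2$ with rational coefficients. Its constant term $\beta\delta_{n1}-n(n+1)$ is nonzero because $\beta<2$, and $\pi$ is transcendental. Since each $G_n$ is affine in $(\beta,\gamma)$, the condition also holds for almost all real parameters.

**Result 3.** *Take generic materials, any regular surface, and any integers $n_e,n_h\ge0$. For every sufficiently large $L$ there is a modulation (21), of amplitude $O(L^{-2})$ and independent of $a$, such that*

$$\nu_e=9+2n_e,\qquad \nu_h=9+2n_h .$$

*Moreover, with $C$ independent of $L$ and $a$,*

$$1/\tau_{A,c}\le C\,a^{-9}(L/a)^{2n_c}\qquad\text{for all }a\ge10L.\tag{23}$$

The proof finds the limit of $\Delta$ as $L\to\infty$ at fixed $s=L\epsilon$. I allow complex $s$ with $|s|\le1/10$, so that this limit also controls Taylor coefficients. All estimates are uniform in $s$, and for $\eta_c$ in bounded subsets of a fixed finite-dimensional space.

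**Initial states.** Continue the decaying solution inward with $|p-\pi|\le1$, normalized to slope $-1+O(1/L)$ at $z=-t$. Then $\hat u=u/L$ satisfies

$$\hat u_{yy}=(\alpha L^2g/b_1-p^2s^2)\,\hat u .$$

The function $L^2g$ is bounded, and its antiderivative in $y$ is $O(1/L)$. One integration by parts and Gronwall's inequality give $\hat u=\sin(psy)/ps+O(1/L)$, with the same accuracy for $\hat u_y$.

Matching at $y=1$ requires $p(1-s)=\pi-ps+O(1/L)$. By Rouché's theorem there is a unique root $p=\pi+O(1/L)$, analytic in $s$. The modified surface is regular, and $\epsilon^3\int u^2dr=1/2\pi^2+O(1/L)$. The constructions (8)–(11) now apply, with analytic dependence on $s$ and with the series (11) used for $z\le-L$.

**Source in the modulated region.** Divide the normalized $u$ by $\epsilon^{3/2}$. Divide $w$ and $\Pi$ by $\epsilon^3$, and $S$ and $\zeta$ by $\epsilon^{9/2}$. For $-L\le z\le-t$, with $x=sy$, we have

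$$u=\frac{\sqrt2L}{s}\sin\pi x+O(1),\qquad \Pi=\frac{2d\sin^2\pi x}{(1-x)^2}+O(L^{-1}),$$

$$\kappa_1w'=\Pi+\beta d-d\,\frac{2(1-x)+\pi^{-1}\sin2\pi x}{(1-x)^3}+O(L^{-1}).\tag{24}$$

The radial and Poisson equations also give

$$u',\,v,\,w/r=O(1),\qquad u'',\,v',\,\Pi',\,w''=O(L^{-1}),\qquad \Pi'',\,w'''=O(L^{-2}),$$

$$\Pi'''=2(\alpha_em_e+\alpha_hm_h)\,g'\,\Pi+O(L^{-3}).$$

Differentiating the radial equation yields $\mathcal Hv=-V'u$. Therefore

$$\mathcal H(w'v)=-w'V'u-b_1(2w''v'+w'''v),$$

$$\mathcal H(\Pi'u)=-b_1\big[2\Pi''u'+(\Pi'''-2\Pi'/r^2)u\big].$$

Apply these identities to Eq. (12) and use Eq. (24). The result is

$$\mathcal H^2S=2b_1\alpha g'u\Big(w'+\frac{\gamma\Pi}{\kappa_1}\Big)+O(L^{-2})
=\frac{2\sqrt2\,b_1\alpha d}{\kappa_1}\,Lg'\,\frac{G(sy)}s+O(L^{-2}).\tag{25}$$

**Generated wave.** Continue $\zeta=\chi_{\rm in}+S/\Omega+\mathcal HS/\Omega^2$ through this region. It obeys $(\mathcal H-\Omega)\zeta=\mathcal H^2S/\Omega^2$, that is,

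$$\zeta''+k^2\zeta=-\frac{\mathcal H^2S}{b_1\Omega^2}+O(L^{-2})\,\zeta .$$

Its initial data at $z=-L$ are $O(L^{-2})$. The source is $O(1/L)$ over a length $L$, so $\zeta$ stays bounded by Gronwall's inequality. The $O(L^{-2})$ terms then contribute $O(1/L)$.

Multiply by $e^{ikz}$ and integrate. Because $k_e\ne k_h$, only one term of $g'$ is resonant. The others contribute $O(1/L)$ after integration by parts. Thus

$$e^{ikz}(\zeta'-ik\zeta)\Big|_{z=-t}=\frac{i\sqrt2\,k\alpha d}{\kappa_1E_g^2}\int\eta(y)\frac{G(sy)}s\,dy+O(L^{-1}).\tag{26}$$

The same equation holds with $i\to-i$ and $\eta\to\bar\eta$.

At $z=-t$, the other terms of $Z_{\rm in}$ in Eq. (12) again tend to Eq. (13). In the original layer and in the matrix, the coefficients tend to their original flat values. Hence

$$\epsilon^{-9/2}\Delta=\Delta_0^{\rm bare}-E_g\mathsf RX_\zeta(-t)+O(L^{-1}),\tag{27}$$

where $\Delta_0^{\rm bare}$ belongs to the unmodified surface. In Eq. (27) the integrals (14) are replaced by their expansions through degree $n_c$. This makes the left side analytic in $s$ and preserves $\Delta_0,\dots,\Delta_{n_c}$. For real $\epsilon>0$ it changes that side by $O(\epsilon^{n_c+1})$, uniformly in $L$.

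**Exact cancellation.** The powers $y^{j+1}$ are linearly independent on $(1/2,1)$. We can therefore choose real smooth functions $h_n$, supported there, with $\int h_ny^{j+1}dy=\delta_{nj}$ for $0\le n,j\le\max(n_e,n_h)$. Put $\eta_c=\sum_{n=0}^{n_c}\eta_{c,n}h_n$. Cauchy's estimate, applied to Eqs. (26) and (27), gives

$$L^{-n}\Delta_{c,n}=\delta_{n0}\Delta^{\rm bare}_{c,0}+G_{c,n+1}\,\mathsf B_c\,\eta_{c,n}+O(L^{-1}),\qquad 0\le n\le n_c.\tag{28}$$

Here $\mathsf B_c:\mathbb C\to\mathbb R^2$ is real-linear and independent of $L$. It is invertible because $\mathsf R$ is invertible and the prefactor in Eq. (26) is nonzero.

Collect the left sides of Eq. (28) into a continuous map $F_L(\eta)$. It converges uniformly on bounded sets to an affine map with invertible linear part $\mathsf B$. Choose a target $Y$ whose components vanish for $n<n_c$ and are nonzero for $n=n_c$. Let $\eta_*$ be its preimage under the limiting map.

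For large $L$, the map $\eta\mapsto\eta-\mathsf B^{-1}(F_L(\eta)-Y)$ sends the closed unit ball about $\eta_*$ into itself. Brouwer's theorem gives an exact solution of $F_L(\eta)=Y$. Result 1 then gives $\nu_c=9+2n_c$.

Finally, the analytic function in Eq. (27) is bounded uniformly in $L$ and has a zero of order $n_c$ at $s=0$. By the Schwarz lemma it is $O(|s|^{n_c})$. The ratio $|X_f(0^+)|/\mathcal A$ is bounded, since $f$ is a combination of $f_\pm$ in the matrix. Equations (4) and (5) now give Eq. (23).

## Concluding Remarks

Within this model, regular surfaces produce exactly the limiting exponents $9,11,13,\dots$. Values between 5 and 7 can describe them only over a finite range of sizes. The surface control proposed in Ref. [1] therefore extends to the exponent itself, which has no upper bound, although no fixed regular layer makes the rate decay faster than every power. For uncorrelated carriers the biexciton rate is a fixed linear combination of the two trion rates, so Result 3 suppresses it as well.

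These are asymptotic statements about the golden-rule rate for spherical NCs with simple parabolic bands. They apply physically when the radius is large compared with the layer thickness and $1/k$, while confinement remains strong. That window is limited in real materials, and I have not optimized the thickness $L$ in Result 3. I have also not treated valence-band degeneracy, nonparabolicity, phonons, or the electron–hole correlations to which the measured volume scaling has been attributed [12].

The half-wave shell is the simplest case to test in a multiband calculation or an experiment. Its signature is a minimum of the ensemble-averaged rate as a function of shell thickness and offset, at a position that becomes independent of the core radius.

## References

[1] Al. L. Efros, "Auger Processes in Nanosize Semiconductor Crystals," arXiv:cond-mat/0204437.

[2] D. I. Chepic et al., J. Lumin. **47**, 113 (1990).

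[3] G. G. Zegrya and D. M. Samosvat, JETP **104**, 951 (2007).

[4] G. E. Cragg and Al. L. Efros, Nano Lett. **10**, 313 (2010).

[5] Y.-S. Park, J. Lim, N. S. Makarov and V. I. Klimov, Nano Lett. **17**, 5607 (2017).

[6] J. I. Climente, J. L. Movilla and J. Planelles, arXiv:1111.1526.

[7] R. Vaxenburg et al., Nano Lett. **15**, 2092 (2015); **16**, 2503 (2016).

[8] T. Ando and S. Mori, Surf. Sci. **113**, 124 (1982); A. V. Rodina et al., Phys. Rev. B **65**, 125302 (2002).

[9] O. Lundgren, A. V. Rodina and Al. L. Efros, arXiv:2610.38874.

[10] I. E. Protsenko and A. V. Uskov, Phys. Usp. **55**, 508 (2012).

[11] B. Osting and M. I. Weinstein, arXiv:1010.5746.

[12] J. P. Philbin and E. Rabani, arXiv:1808.10404.
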